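\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\G{{\cal G}}
\def\N{{\cal N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Pp{{\mathbb P}}
\def\Ee{{\mathbb E}}
\def\d{{\rm d}}
\def\1{{\bf 1}}
\allowdisplaybreaks

\title{Tests for Upper Rate Functions of Symmetric Jump Processes with Finite Second Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a symmetric jump process on $\R^d$ whose jumping kernel $J$ is non-degenerate near the diagonal and has bounded second moments. We give two necessary and sufficient conditions, explicit in $J$, for a multiple of $\sqrt{t\log\log t}$ to be an upper rate function. The first is an integral test, valid when the tails of $J$ are smaller than $r^{-2}$ by an arbitrarily small power of $\log r$. The second is a series test, valid with no further hypothesis if $d=1$, and under an averaging condition if $d\ge2$. For $d\ge2$ some hypothesis is unavoidable: the law of the iterated logarithm can be destroyed by multiplying $J$ by a function with values in $[1,1+\varepsilon]$. Bounded second moments alone do not imply this law in any dimension, contrary to a conjecture of Shiozawa and Wang. Its lower half, however, holds with the best constant and without any moment condition.
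\end{abstract}

\section{Introduction and Main Results}

A function $\psi$ is an upper rate function of a process $X$ if, almost surely, $|X_t-X_0|\le\psi(t)$ for all large $t$. We ask how to decide, from the jumping kernel of a symmetric jump process on $\R^d$, whether it has the upper rate functions $C\sqrt{t\log\log t}$ of Brownian motion.

For a symmetric L\'evy process a finite second moment is enough, by Gnedenko's law of the iterated logarithm (see \cite[Proposition 48.9]{Sa}). Shiozawa and Wang \cite{SW} studied spatially inhomogeneous processes, and we keep their setting. The following assumption on a Borel function $J\ge0$ on $\R^d\times\R^d$ is in force everywhere below.

\begin{assum}\label{as}\rm
The function $J$ is symmetric, $\sup_x\int_{\{|x-y|\ge1\}}J(x,y)\,\d y<\infty$, and for some $0<\kappa_1\le\kappa_2$ and $0<\alpha_1\le\alpha_2<2$,
$$\kappa_1|x-y|^{-d-\alpha_1}\le J(x,y)\le\kappa_2|x-y|^{-d-\alpha_2},\qquad 0<|x-y|<1.$$
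\end{assum}

Let $(\E,\F)$ be the closure in $L^2(\R^d)$ of the form
$$\E(f,f)=\iint(f(x)-f(y))^2J(x,y)\,\d x\,\d y$$
on Lipschitz functions with compact support. This regular Dirichlet form generates a Hunt process $X$, defined outside a properly exceptional set $\N$. We say that $J$ has bounded second moments if
\begin{equation}\label{M}
M:=\sup_{x\in\R^d}\int|x-y|^2J(x,y)\,\d y<\infty.
\end{equation}
A \emph{gauge} is a non-decreasing function $\psi$ on $[1,\infty)$ with $\psi(t)\ge\sqrt t$ and $\sup_t\psi(2t)/\psi(t)<\infty$. The main example is $\psi_0(t)=\sqrt{tL(t)}$, where $L(t)=\log\log(t+e^e)$. Put
$$\Lambda_\psi=\limsup_{t\to\infty}\frac{|X_t|}{\psi(t)},\qquad \Lambda=\Lambda_{\psi_0}.$$
Under \eqref{M}, $\Lambda_\psi$ is almost surely a constant in $[0,\infty]$ that does not depend on the starting point (Lemma \ref{BC}). So a multiple of $\psi$ is an upper rate function exactly when $\Lambda_\psi<\infty$.

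The main theorem of \cite{SW} assumes \eqref{M} and has two parts. It gives $\Lambda<\infty$ if
\begin{equation}\label{SWc}
J(x,y)\le\frac{c}{|x-y|^{d+2}\log^{1+\varepsilon}(e+|x-y|)},\qquad|x-y|\ge1,
\end{equation}
for some $\varepsilon>0$, and it gives $\Lambda>0$ if
\begin{equation}\label{B}
J(x,y)\le c|x-y|^{-d-2},\qquad|x-y|\ge1.
\end{equation}
It is conjectured there that \eqref{M} alone implies $\Lambda<\infty$. Bae, Kang, Kim and Lee \cite{BKKL} proved this, and its converse, for kernels comparable to a weakly scaling function of $|x-y|$. The closest later result is that of Cho, Kim and Lee \cite[Theorem 1.14]{CKL}. In the diffusive case it assumes a near-diagonal lower heat kernel bound and a regular majorant $T(r)$ of the tails $\int_{\{|x-y|>r\}}J(x,y)\,\d y$. It gives $0<\Lambda<\infty$ when $\int^\infty rT(r)(\log\log r)^{-1}\,\d r<\infty$, with a converse when the tails are also bounded below by $cT(r)$. Jump martingales whose kernels are dominated by one L\'evy measure are treated in \cite{SW2}.

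All these results compare $J$ with a spatially homogeneous object. Our tests use $J$ itself. The first counts single large jumps:
$$I_\psi(C)=\int_1^\infty\frac{1}{t^{d/2}}\iint_{\{|x-y|>C\psi(t)\}}e^{-|x|^2/t}J(x,y)\,\d x\,\d y\,\d t.$$
The second counts chains of jumps. For $h>0$ and $i,j\in\Z^d$, let $Q_i=h(i+[-\frac12,\frac12)^d)$ and
$$W_h(i,j)=\begin{cases}1,&|i-j|_\infty\le1,\\
\displaystyle h^{2-d}\iint_{Q_i\times Q_j}J(x,y)\,\d x\,\d y,&|i-j|_\infty\ge2.\end{cases}$$
Writing $W_h^n$ for the $n$th power of this matrix, we set
$$S_\theta(t,R)=\sum_{n=1}^\infty\theta^n\sum_{j:\,|j|\sqrt{t/n}>R}W_{\sqrt{t/n}}^{\,n}(0,j),\qquad\theta\in(0,1).$$
We can now state the main result.

\begin{thm}\label{main}
Assume \eqref{M}, and let $\psi$ be a gauge.
\begin{itemize}
\item[$(1)$] If $\Lambda_\psi<\infty$, then $I_\psi(C)<\infty$ for some $C>0$. If for some $c,\beta>0$,
\begin{equation}\label{T}
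\sup_x\int_{\{|x-y|>r\}}J(x,y)\,\d y\le\frac{c}{r^2\log^\beta r},\qquad r\ge2,
\end{equation}
then $\Lambda<\infty$ if and only if $I_{\psi_0}(C)<\infty$ for some $C>0$.

\item[$(2)$] If $\Lambda_\psi<\infty$, then
\begin{equation}\label{S}
\sum_{k=1}^\infty S_\theta\big(2^k,C\psi(2^k)\big)<\infty\quad\text{for some $\theta\in(0,1)$ and $C>0$}.
\end{equation}
Conversely, \eqref{S} implies $\Lambda_\psi<\infty$ if $d=1$, or if for some $c>0$,
\begin{equation}\label{U}
J(x,y)\le\frac{c}{r^d}\int_{B(x,r)}J(z,y)\,\d z\quad\text{whenever }1\le r\le|x-y|/2.
\end{equation}
\end{itemize}
\end{thm}

Condition \eqref{U} is the large-scale part of the condition UJS of \cite{BBK}. The bound \eqref{SWc} implies both \eqref{T} and $I_{\psi_0}(1)<\infty$, so part (1) contains the first part of the theorem of \cite{SW}. For a new case, suppose that \eqref{M} holds and
\begin{equation}\label{cone}
J(x,y)=0\quad\text{for }|x-y|>K(1+|x|).
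\end{equation}
Only points with $|x|\ge2\psi_0(t)$ contribute to $I_{\psi_0}(3K)$, so $I_{\psi_0}(3K)\le c\int_1^\infty t^{-1}e^{-2L(t)}\,\d t<\infty$. For such kernels any $\beta>0$ in \eqref{T} gives $\Lambda<\infty$, whereas the condition of \cite{CKL} needs $\beta>1$.

One would like a test of this kind that holds under \eqref{M} alone. Theorem \ref{main} provides it for $d=1$. The next theorem shows that there is none for $d\ge2$.

\begin{thm}\label{sharp}
There are kernels satisfying Assumption {\rm\ref{as}}, \eqref{M} and \eqref{B} with the following properties.
\begin{itemize}
\item[$(1)$] For $d\ge2$ and any $\varepsilon>0$, there are kernels $J\le J'\le(1+\varepsilon)J$ such that $\Lambda<\infty$ for $J$ and $\Lambda=\infty$ for $J'$.

\item[$(2)$] For any positive Borel function $\beta(r)$ tending to $0$ as $r\to\infty$, there is a kernel with $J(x,y)\le r^{-d-2}(\log r)^{-\beta(r)}$ for $r=|x-y|\ge e$, such that $I_{\psi_0}(C)<\infty$ for some $C$ but $\Lambda=\infty$.

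\item[$(3)$] For any gauge with $\int_1^\infty\psi(t)^{-2}\,\d t=\infty$, there is a kernel with $\Lambda_\psi=\infty$. When $\psi=\psi_0$, it can be chosen to satisfy \eqref{SWc} with $\varepsilon=0$.
\end{itemize}
On the other hand, if $\int_1^\infty\psi(t)^{-2}\,\d t<\infty$, then \eqref{M} implies $\Lambda_\psi=0$.
\end{thm}

Replacing $J$ by a comparable kernel only changes $\theta$ in \eqref{S}. Hence, \emph{within the class \eqref{M}, the law of the iterated logarithm is stable under bounded perturbations of $J$ if and only if $d=1$.} For $d\ge2$, without \eqref{T} or \eqref{U}, we obtain only necessary conditions, and no criterion that is insensitive to constant factors can be exact. Part (2) shows that the power of the logarithm in \eqref{T} cannot be allowed to tend to zero. Part (3) disproves the conjecture of \cite{SW} in every dimension. Together with the last assertion, it determines which gauges are upper rate functions for the whole class \eqref{M}.

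The second part of the theorem of \cite{SW} turns out to need neither \eqref{M} nor \eqref{B}.

\begin{thm}\label{lower}
Suppose only Assumption {\rm\ref{as}}. Let $\nu$ be a non-increasing function such that $J(x,y)\ge\nu(|x-y|)$ and $\nu(r)\ge\kappa_1r^{-d-\alpha_1}\1_{\{r<1\}}$. Let $Z$ be the symmetric pure jump L\'evy process with L\'evy measure $2\nu(|z|)\,\d z$ and $Z_0=0$. Then every right continuous upper rate function of $X$ is an upper rate function of $Z$. In particular, for all $x\notin\N$, $\Pp^x$-almost surely,
$$\Lambda\ge\left(\frac4d\int|z|^2\nu(|z|)\,\d z\right)^{1/2}\ge2\left(\frac{\kappa_1|B(0,1)|}{2-\alpha_1}\right)^{1/2}.$$
Both bounds are equalities for $J(x,y)=\kappa_1|x-y|^{-d-\alpha_1}\1_{\{|x-y|<1\}}$.
\end{thm}

Let us indicate the ideas behind the proofs.
\begin{itemize}
\item[(1)] Under \eqref{M}, a large displacement may consist of many moderate jumps. For the series test we choose, from the path itself, a scale $h$ at which it makes about $t/h^2$ steps of length at least $h$. The resulting discrete chain is dominated by $W_h$.

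\item[(2)] Under \eqref{T}, only boundedly many jumps exceed the diffusive scale in a long window of time. This allows an induction on those jumps, and reduces the problem to a single jump.

\item[(3)] For $d\ge2$, the time spent in a small ball hardly grows when the time horizon is enlarged. The probability of a chain of $n$ jumps between small balls therefore contains the $n$th power of a constant that no rescaling of time can absorb. This causes the instability.
\end{itemize}

Two of our tools are adaptations of known ones. The lower heat kernel bound follows Nash's method, as used in \cite{BBCK}, in \cite{BK} for lattice chains with bounded second moments, and in \cite{SW} under \eqref{B}. Theorem \ref{lower} rests on symmetrization through Trotter's formula, an idea of Alvino, Lions and Trombetti \cite{ALT}. Related comparison theorems are in \cite{FPV} for non-local equations and in \cite{BM} for L\'evy processes.

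Section \ref{s2} collects the results that we quote. Section \ref{s3} contains the estimates for the heat kernel and for exit times, and the three theorems are proved in Section \ref{s4}.

Constants $c,c_1,\dots$ may change from line to line, and $c_D$ may depend on a parameter $D$. We write $(\G_t)$ for the filtration of $X$, and $|A|$ for the Lebesgue measure of $A$. Starting points are always taken outside $\N$.

\section{Known results and conventions}\label{s2}

\begin{thm}[{\cite[Theorems 1.2 and 3.1]{BBCK}, \cite[Proposition 3.1]{CKK}, \cite{MU}}]
The process $X$ is conservative. For a suitable $\N$ it has a symmetric transition density $p(t,x,y)$ on $\R^d\setminus\N$, which satisfies the Chapman--Kolmogorov equation and
\begin{equation}\label{diag}
p(t,x,y)\le c\,(t^{-d/\alpha_1}\vee t^{-d/2}).
\end{equation}
\end{thm}

The bound \eqref{diag} comes from a Nash inequality that uses only the lower bound on $J$, so $c$ depends only on $d,\kappa_1,\alpha_1$.

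The jump intensity of $X$ is $2J(X_{s-},y)\,\d y\,\d s$ (the L\'evy system formula). For $\rho\ge1$, let $\zeta_\rho$ be the time of the first jump longer than $\rho$. Let $X^{(\rho)}$ and $p^{(\rho)}$ be the process and the heat kernel of $J(x,y)\1_{\{|x-y|\le\rho\}}$, a kernel that again satisfies Assumption \ref{as}.

\begin{prop}\label{known}
Assume \eqref{M} and let $\rho\ge1$.
\begin{itemize}
\item[\rm(i)] {\rm(Davies' method; \cite[Corollary 3.28]{CKS}, see \cite[Proposition 2.2 and Section 3.1]{SW})} There is $c=c(d,\kappa_1,\alpha_1)$ such that for $t\ge1$ and $\lambda>0$,
$$p^{(\rho)}(t,x,y)\le ct^{-d/2}\exp\big(cM\lambda^2e^{2\lambda\rho}t-\lambda|x-y|\big).$$

\item[\rm(ii)] {\rm(Meyer's construction; see \cite[Section 3]{BBCK})} For almost every starting point, $X$ killed at $\zeta_\rho$ has the law of $X^{(\rho)}$ killed at the rate $2\int_{\{|x-y|>\rho\}}J(x,y)\,\d y\le2M/\rho^2$.
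\end{itemize}
\end{prop}

We also use the following standard consequence of the strong Markov property for a conservative process $Y$:
\begin{equation}\label{max}
\Pp^x\Big(\sup_{s\le t}|Y_s-x|>r\Big)\le2\sup_z\sup_{t\le s\le2t}\Pp^z(|Y_s-z|\ge r/2).
\end{equation}

In Sections \ref{s31} and \ref{s32} we assume \eqref{M}. Apart from the parameters named in each statement, the constants there depend only on $d,\kappa_1,\alpha_1$, on an upper bound for $M$, and on the constants in \eqref{T} or \eqref{U} when these are assumed. This uniformity is needed for Theorem \ref{sharp}(1).

\section{Heat kernel and exit time estimates}\label{s3}

\subsection{Upper bounds}\label{s31}

\begin{lem}\label{exit}
There are constants $c,C_0$ such that the following hold for all $x$ and $t\ge1$.
\begin{itemize}
\item[\rm(i)] For $\rho\ge1$ and $r,\lambda>0$,
$$\Pp^x\Big(\sup_{s\le t,\,s<\zeta_\rho}|X_s-x|>r\Big)\le c(\lambda^2t)^{-d/2}\exp\big(c\lambda^2e^{2\lambda\rho}t-\lambda r/4\big).$$

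\item[\rm(ii)] For $r>0$, $\Pp^x(\sup_{s\le t}|X_s-x|\ge r)\le ct/r^2$.

\item[\rm(iii)] Let $1\le u\le t$. With probability at least $1-ce^{-2u}$, we have $|X_{s'}-X_s|\le C_0\sqrt{tu}$ for all $0\le s\le s'\le t$ such that $(s,s']$ contains no jump longer than $\sqrt{t/u}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Integrate Proposition \ref{known}(i), using $\int_{\{|z|\ge r/2\}}e^{-\lambda|z|}\,\d z\le c\lambda^{-d}e^{-\lambda r/4}$, and apply \eqref{max} to $X^{(\rho)}$. By Proposition \ref{known}(ii) this gives the claim for almost every $x$. For any $x\notin\N$ the law of $X_\delta$ has a density, so the bound holds for the path started at time $\delta>0$. Let $\delta\downarrow0$ and use right continuity and Fatou's lemma.

(ii) It suffices to treat the event with strict inequality. Put $\rho=r/(6d+12)$. We may assume $\rho^2\ge e^3t$. Take $\lambda=(3\rho)^{-1}\log(\rho^2/t)\ge1/\rho$. Then $\lambda^2e^{2\lambda\rho}t\le2e^{3\lambda\rho}t/\rho^2=2$ and $e^{-\lambda r/4}=(t/\rho^2)^{(d+2)/2}$. So the bound in (i) is at most $ct/\rho^2$. Add $\Pp^x(\zeta_\rho\le t)\le2Mt/\rho^2$.

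(iii) Take $\rho=1/\lambda=\sqrt{t/u}$ and $r=C_0\sqrt{tu}/2$. For large $C_0$ the bound in (i) is at most $ce^{-3u}$. Apply it at time $0$ and, by the strong Markov property, at each jump longer than $\rho$ in $[0,t]$. The expected number of such jumps is at most $2Mu$. The probability of failure is thus at most $c(1+2Mu)e^{-3u}$.
\end{proof}

\begin{lem}\label{gauss}
Assume \eqref{T}. For each $A\ge1$ there are $a\in(0,1)$ and $c>0$ such that for all large $t$,
$$p(t,x,y)\le ct^{-d/2}e^{-a|x-y|^2/t}\quad\text{if }|x-y|\le A\psi_0(t).$$
\end{lem}

\begin{proof}
By \eqref{diag} we may assume $r:=|x-y|/3\ge\sqrt t$. Every point is at distance greater than $r$ from $x$ or from $y$. So the Chapman--Kolmogorov equation, symmetry and \eqref{diag} give
$$p(t,x,y)\le ct^{-d/2}\sup_z\Pp^z(|X_{t/2}-z|>r).$$
Let $\rho=\sqrt{t/L(t)}$. By \eqref{T}, for large $t$,
$$\Pp^z(\zeta_\rho\le t)\le cL(t)(\log t)^{-\beta}\le e^{-\beta L(t)/2}\le e^{-\beta r^2/(2A^2t)}.$$
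Take $\lambda=\eta r/t$ with $\eta\le1/A$, so that $\lambda\rho\le1$. For a small fixed $\eta$, the bound in Lemma \ref{exit}(i) is at most $c\eta^{-d}e^{-\eta r^2/(8t)}$. Adding the two bounds proves the lemma.
\end{proof}

\begin{prop}\label{chainU}
Assume that $d=1$ or that \eqref{U} holds. For each $\theta\in(0,1)$ there is $K\ge1$ such that for every $x$, all large $t$ and all $R>0$,
$$\Pp^x\Big(\sup_{s\le t/K}|X_s|>R+\sqrt{dt}\Big)\le S_\theta(t,R)+ct^{-1/2}.$$
\end{prop}

\begin{proof}
For $h>0$ put $\sigma_0=0$ and $\sigma_{l+1}=\inf\{s>\sigma_l:|X_s-X_{\sigma_l}|_\infty\ge h\}$. We call the intervals $(\sigma_l,\sigma_{l+1}]$ the $h$-steps.

(1) Let $K\ge1$, $h^2\ge K$ and $\lambda=K/h^2$. We claim that, with $\varepsilon=cK^{-1/2}$, for all $z\in Q_i$ and $j\in\Z^d$,
\begin{equation}\label{step}
\Ee^ze^{-\lambda\sigma_1}\le\varepsilon,\qquad
\Ee^z\big[e^{-\lambda\sigma_1};\,\sigma_1>1,\ X_{\sigma_1}\in Q_j\big]\le\varepsilon W_h^3(i,j).
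\end{equation}
By Lemma \ref{exit}(ii),
$$\Ee^ze^{-\lambda\sigma_1}\le\Pp^z\big(\sigma_1\le h^2/\sqrt K\big)+e^{-\sqrt K}\le cK^{-1/2}.$$
This also gives the second bound when $|i-j|_\infty\le3$, since then $W_h^3(i,j)\ge1$.

Let $|i-j|_\infty\ge4$. Then $Q_j$ can only be reached at time $\sigma_1$ by a jump, so the second expectation in \eqref{step} is at most
\begin{equation}\label{LS}
2\int_1^\infty e^{-\lambda s}\int_{\{|w-z|_\infty\le h\}}p(s,z,w)\int_{Q_j}J(w,y)\,\d y\,\d w\,\d s.
\end{equation}
Put $\Sigma=\sum_{|i'-i|_\infty\le2}W_h(i',j)$, and note that $\Sigma\le W_h^3(i,j)$. If $d=1$, then \eqref{diag} bounds \eqref{LS} by $c\lambda^{-1/2}h^{-1}\Sigma=cK^{-1/2}\Sigma$. If \eqref{U} holds, we use it with $r=h$ to get $\int_{Q_j}J(w,y)\,\d y\le ch^{-2}\Sigma$. Then \eqref{LS} is at most $c\Sigma/K$. This proves \eqref{step}.

(2) Fix $K$ so large that $2e^{12}\varepsilon\le\theta^{12}$. Put $n_m=12\cdot4^m$ and $h_m=\sqrt{t/n_m}$, and let $m^*$ be the largest $m$ with $n_m\le t^{1/4}$. For large $t$ and all $0\le m\le m^*$, we have $h_m^2\ge K$, and $x$ lies in the cube $Q_0$ of side $h_m$.

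By Lemma \ref{exit}(ii), the probability that for some $m\le m^*$ one of the first $4^{m+1}$ $h_m$-steps has duration at most $1$ is bounded by
$$\sum_{m\le m^*}c4^{m+1}h_m^{-2}\le ct^{-1/2}.$$
We discard this event.

Let $\tau=\inf\{s:|X_s|>R+\sqrt{dt}\}$, and suppose that $\tau\le t/K$. Let $N_m$ be the number of $h_m$-steps completed by time $\tau$. Since $|X_\tau|_\infty\ge\sqrt t$, we have $N_0\ge1$. Every $h_m$-step contains the endpoint of an $h_{m+1}$-step, for otherwise its displacement would be less than $2h_{m+1}=h_m$. Hence $N_m\le N_{m+1}$. It follows that either $N_{m^*}\ge4^{m^*}$, or
\begin{equation}\label{scale}
4^m\le N_m<4^{m+1}\quad\text{for some }m<m^*.
\end{equation}
At scale $h_m$ we have $\lambda t/K=n_m$. By \eqref{step} and Chebyshev's inequality, the first alternative has probability at most $(e^{12}\varepsilon)^{4^{m^*}}\le ct^{-1/2}$.

Suppose that \eqref{scale} holds for $m$, and write $h=h_m$ and $N=N_m$. Then $|X_\tau-X_{\sigma_N}|_\infty<h$. So $X_{\sigma_N}\in Q_j$ for some $j$ with $h|j|\ge|X_\tau|-\frac32\sqrt d\,h>R$. By iterating \eqref{step}, we bound the probability of this case by
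$$e^{n_m}\sum_{N=4^m}^{4^{m+1}}\varepsilon^N\sum_{h|j|>R}W_h^{3N}(0,j)
\le2(e^{12}\varepsilon)^{4^m}\sum_{h|j|>R}W_h^{n_m}(0,j).$$
Here we used $3N\le n_m$ and $W_h(j,j)=1$. The right side is at most the term $n=n_m$ of $S_\theta(t,R)$. Summing over $m$ completes the proof.
\end{proof}

\subsection{Lower bounds}\label{s32}

The next bounds are proved in \cite[Section 3.2]{SW} under the additional condition \eqref{B}. We give a proof that does not use it.

\begin{prop}\label{NDL}
For $t\ge8$ and $D\ge1$,
\begin{align}
p(t,x,y)&\ge c_Dt^{-d/2},&&|x-y|\le D\sqrt t,\label{near}\\
p(t,x,y)&\ge c_1t^{-d/2}e^{-c_2|x-y|^2/t},&&|x-y|\le t/4.\label{far}
\end{align}
The same bounds hold for $p^{(\rho)}$, uniformly in $\rho\ge1$.
\end{prop}

\begin{proof}
Fix $R\ge2$, $x_0\in\R^d$ and $x\in B(x_0,2DR)\setminus\N$. Define a probability measure $\mu(\d y)=\varphi(y)^2\,\d y$ by $\varphi(y)^2=(2R)^{-d}e^{-|y-x_0|_1/R}$, where $|\cdot|_1$ is the $\ell^1$ norm. Since $|\varphi(y)-\varphi(z)|\le c(\varphi(y)\vee\varphi(z))|y-z|/R$, condition \eqref{M} gives $\E(\varphi,\varphi)\le cR^{-2}$.

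The product exponential measure satisfies ${\rm Var}_\mu(f)\le4R^2\int|\nabla f|^2\,\d\mu$; see \cite[Chapter 4]{BGL}. Let $w$ be bounded, and let $f$ be its convolution with a fixed mollifier supported in $B(0,1)$. Both $|f(y)-w(y)|^2$ and $|\nabla f(y)|^2$ are at most $c\int_{B(y,1)}(w(z)-w(y))^2\,\d z$. As $J(y,z)\ge\kappa_1$ and $\varphi(z)\ge c\varphi(y)$ for $0<|y-z|<1$, we obtain
\begin{equation}\label{PI}
{\rm Var}_\mu(w)\le cR^2\iint\varphi(y)\varphi(z)(w(y)-w(z))^2J(y,z)\,\d y\,\d z.
\end{equation}

For $\varepsilon\in(0,1)$ and $s\in[R^2/2,R^2]$, put
$$u_s=R^dp(s,x,\cdot),\qquad w_s=\log(u_s+\varepsilon),\qquad G(s)=\int w_s\,\d\mu.$$
The map $s\mapsto u_s$ is continuously differentiable in $L^2$. Also $\varphi^2\in H^1(\R^d)\subset\F$, and $(u_s+\varepsilon)^{-1}-\varepsilon^{-1}$ is a bounded element of $\F$. Hence $\varphi^2/(u_s+\varepsilon)\in\F$ and $G'(s)=-\E(u_s,\varphi^2/(u_s+\varepsilon))$.

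For $a,b,\xi,\eta>0$ and $q=\xi b/(\eta a)$, the inequality $v+v^{-1}-2\ge\log^2v$, used for $v=q$ and for $v=\xi/\eta$, gives
$$(a-b)\Big(\frac{\eta^2}b-\frac{\xi^2}a\Big)=\xi\eta(q+q^{-1}-2)-(\xi-\eta)^2\ge\frac{\xi\eta}2\log^2\frac ba-2(\xi-\eta)^2.$$
Together with \eqref{PI}, this yields $R^2G'(s)\ge c\,{\rm Var}_\mu(w_s)-c'$.

In the rest of this argument constants may depend on $D$. By \eqref{diag}, $u_s\le c$. By Lemma \ref{exit}(ii), $\int_{B(x_0,cR)}u_s\,\d y\ge R^d/2$. So $u_s$ is bounded below by a positive constant on a set whose $\mu$-measure is bounded below. On that set $|w_s|\le c$, and therefore
$$R^2G'(s)\ge c_3G(s)^2-c_4.$$
Let $A=\sqrt{2c_4/c_3}$, and suppose that $G(R^2)<-A$. Since $G'>0$ wherever $G\le-A$, we have $G<-A$ on all of $[R^2/2,R^2]$. Thus $(-1/G)'\ge c_3/(2R^2)$ there, and so $G(R^2)\ge-4/c_3$. In either case $G(R^2)\ge-c_5$.

Letting $\varepsilon\downarrow0$ gives $\int\log(R^dp(R^2,x,\cdot))\,\d\mu\ge-c_5$. For $x,y\in B(x_0,2DR)\setminus\N$, Jensen's inequality now shows that
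$$R^dp(2R^2,x,y)\ge\int R^{2d}p(R^2,x,z)p(R^2,y,z)\,\mu(\d z)\ge e^{-2c_5}.$$
This proves \eqref{near}.

If $\sqrt t<|x-y|\le t/4$, let $n=\lceil|x-y|^2/t\rceil\le t/8$. Divide the segment from $x$ to $y$ into $n$ equal parts, and chain \eqref{near}, with $D=3$ and time $t/n$, through the balls of radius $\sqrt{t/n}$ around the division points. This gives $p(t,x,y)\ge c^nt^{-d/2}$, which is \eqref{far}. Finally, the truncated kernels satisfy the same hypotheses with the same constants.
\end{proof}

\begin{lem}\label{one}
Let $8\le s_1<s_2\le\rho^2$ and $D\ge1$. For almost every $x$, and all Borel sets $U\subset B(x,D\sqrt{s_1})$ and $V$ such that $|z-y|>\rho$ on $U\times V$,
$$\Pp^x\big(s_1\le\zeta_\rho\le s_2,\ X_{\zeta_\rho}\in V\big)\ge c_D\int_{s_1}^{s_2}s^{-d/2}\,\d s\iint_{U\times V}J(z,y)\,\d z\,\d y.$$
\end{lem}

\begin{proof}
By Proposition \ref{known}(ii), for $s\le\rho^2$ the process killed at $\zeta_\rho$ has density at least $e^{-2M}p^{(\rho)}(s,x,\cdot)$. Apply \eqref{near} and the L\'evy system formula.
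\end{proof}

The laws of $X_t$ and $X_{\zeta_\rho}$ are absolutely continuous. So the null set in Lemma \ref{one} plays no role when the lemma is iterated.

\begin{prop}\label{chainL}
There is $\theta_0\in(0,1)$ such that for $t\ge24$, $D\ge1$, $|x|\le D\sqrt t$ and $R>0$,
$$\Pp^x\big(|X_{2t}|>R-\sqrt{dt}\big)\ge c_D\big(S_{\theta_0}(t,R)-2^{1-t/24}\big).$$
\end{prop}

\begin{proof}
Let $h^2\ge24$. For almost every $z\in Q_i$,
$$\Pp^z(X_{h^2}\in Q_j)\ge c_1W_h(i,j).$$
If $|i-j|_\infty\le1$, this follows from \eqref{near}. Otherwise apply Lemma \ref{one} with $\rho=h$, $s_1=h^2/3$, $s_2=2h^2/3$, $U=Q_i$ and $V=Q_j$, and use \eqref{near} for the time that remains after the jump.

Let $n\le t/24$ and $h=\sqrt{t/n}$. By \eqref{near}, $\Pp^x(X_t\in Q_0)\ge c_Dn^{-d/2}\ge c_D2^{-dn}$. Hence
$$\Pp^x\big(|X_{2t}|>R-\sqrt{dt}\big)\ge c_D(2^{-d}c_1)^n\sum_{h|j|>R}W_h^n(0,j).$$
Multiply by $2^{-n}$ and sum over $n\le t/24$. This controls the corresponding terms of $S_{\theta_0}$ if $\theta_0\le2^{-d-1}c_1$. For every $h$, the row sums of $W_h$ are at most $3^d+M$. So the remaining terms add up to at most $2^{1-t/24}$ if $\theta_0(3^d+M)\le1/2$.
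\end{proof}

\subsection{Comparison with a L\'evy process}

Here \eqref{M} is not assumed. We write $A^*$ for the centered ball with the same volume as $A$, and $f^*$ for the symmetric decreasing rearrangement of $f$.

\begin{prop}\label{sym}
In the setting of Theorem {\rm\ref{lower}}, for $0<t_1<\dots<t_m$ and Borel sets $A_i$ of finite measure,
$$\Pp^x(X_{t_i}\in A_i\text{ for all }i)\le\Pp(Z_{t_i}\in A_i^*\text{ for all }i).$$
\end{prop}

\begin{proof}
The density $g_t$ of $Z_t$ is bounded, and it is symmetric decreasing by \cite{Wa}. Convolutions and products of non-negative symmetric decreasing functions are again symmetric decreasing.

For non-negative $f,g\in L^1\cap L^2$ with $g=g^*$, write $f\prec g$ if $\int_Ef\le\int_{E^*}g$ for all $E$ of finite measure. The layer cake formula then gives $\int fu\le\int gu^*$ and $\int f^*u^*\le\int gu^*$ for non-negative $u\in L^2$. The relation $f\prec g$ has three consequences.
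\begin{itemize}
\item[(a)] $\1_Af\prec\1_{A^*}g$, because $(E\cap A)^*\subset E^*\cap A^*$.

\item[(b)] $Tf\prec g$ for every symmetric sub-Markov operator $T$. Indeed, $0\le T\1_E\le1$ and $\int T\1_E\le|E|$, so $\int_ETf\le\int g\,(T\1_E)^*\le\int_{E^*}g$.

\item[(c)] $g_t*f\prec g_t*g$. Indeed, by the Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, $\int_Eg_t*f\le\int(g_t*\1_{E^*})f^*\le\int(g_t*\1_{E^*})g$.
\end{itemize}

Let $\eta\in(0,1)$. The kernel $J(x,y)-\eta\nu(|x-y|)$ lies between $(1-\eta)J$ and $J$. It therefore defines a Dirichlet form with domain $\F$, whose semigroup we call $(T_t)$. The form of $(Z_{\eta t})_{t\ge0}$ has a domain containing $\F$, and the sum of these two forms is $(\E,\F)$. By Kato's product formula for sums of closed non-negative forms \cite{Ka}, the semigroup of $X$ satisfies
$$P_tf=\lim_{n\to\infty}\big(g_{\eta t/n}*T_{t/n}\big)^nf\quad\text{in }L^2.$$
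By (b) and (c), $f\prec g$ implies $P_tf\prec g_{\eta t}*g$. Letting $\eta\uparrow1$, we get $P_tf\prec g_t*g$.

Now take $0<\delta<t_1$, $f=p(\delta,x,\cdot)$ and $g=f^*$. Applying the last implication and (a) in turn gives
$$\Pp^x(X_{t_i}\in A_i\text{ for all }i)\le\int f^*(z)H(z)\,\d z,$$
where $H(z)=\Pp(z+Z_{t_i-\delta}\in A_i^*\text{ for all }i)$. The function $H$ is continuous and symmetric decreasing, and $\int f^*=1$. So the right side is at most $H(0)$. Let $\delta\downarrow0$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{sharp} and \ref{lower}}\label{s4}

\begin{lem}\label{BC}
Assume \eqref{M}.
\begin{itemize}
\item[\rm(i)] Let $Y_k\ge0$ be uniformly bounded and $\G_{2^{k+2}}$-measurable, and let $b_k\ge0$ satisfy $\sum b_k=\infty$. Suppose that for every $D\ge1$ there is $c_D>0$ such that, for all large $k$,
$$\Ee^x[Y_k\mid\G_{2^k}]\ge c_Db_k\quad\text{on }E_k:=\{|X_{2^k}|\le D2^{k/2}\}.$$
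Then $\sum Y_k=\infty$, $\Pp^x$-almost surely.

\item[\rm(ii)] A tail event of $X$ has probability $0$ for all starting points, or probability $1$ for all starting points.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may keep only the $k$ of one parity. By Lemma \ref{exit}(ii), $\Pp^x(E_k^c)\le c/D^2$ for large $k$. By Markov's inequality, for each large $n$ we have $\sum_{k\le n}b_k\1_{E_k}\ge\frac12\sum_{k\le n}b_k$ with probability at least $1-3c/D^2$. So $\sum\Ee^x[Y_k\mid\G_{2^k}]=\infty$ with at least this probability. Let $D\to\infty$ and apply L\'evy's conditional Borel--Cantelli lemma.

(ii) Let $A$ be a tail event with $\Pp^x(A)>0$. We can write $\Pp^y(A\mid\G_{2t})=v_t(X_{2t})$, with $v_t$ independent of $y$. For large $D$ and $t$, Lemma \ref{exit}(ii) and \eqref{diag} give
$$t^{-d/2}\int_{B(0,D\sqrt t)}v_t(z)\,\d z\ge c\,\Pp^x(A).$$
By \eqref{near}, $\Pp^y(A\mid\G_t)\ge c_D\Pp^x(A)$ on $\{|X_t|\le D\sqrt t\}$. Since $\Pp^y(A\mid\G_t)\to\1_A$, we get $\Pp^y(A)\ge1-c/D^2$. Let $D\to\infty$.
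\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
(1) Suppose first that $I_\psi(C)=\infty$ for all $C$. Fix $C\ge1$, and put
$$f(s,y)=\int_{\{|y-z|>C\psi(s)\}}J(y,z)\,\d z\le\frac Ms,\qquad Y_k=\int_{2^{k+1}}^{2^{k+2}}f(s,X_s)\,\d s.$$
By \eqref{far}, in which we may take $c_2\ge1$, the conditional bound in Lemma \ref{BC}(i) holds with
$$b_k=\int_{2^{k+1}}^{2^{k+2}}s^{-d/2}\int_{\{|y|\le s/10\}}e^{-4c_2|y|^2/s}f(s,y)\,\d y\,\d s.$$
Removing the restriction $|y|\le s/10$ changes $\sum b_k$ by a finite amount. The substitution $s=4c_2t$ and the doubling property of $\psi$ then show that $\sum b_k=\infty$. Hence $\int_1^\infty2f(s,X_s)\,\d s=\infty$ almost surely. This integral is the compensator of the number of jumps with $|X_s-X_{s-}|>C\psi(s)$, so there are infinitely many such jumps. Thus $\Lambda_\psi\ge C/2$ for every $C$.

Now assume \eqref{T}, where we may take $\beta\le1$, and suppose that $I_{\psi_0}(C)<\infty$. We show that four statements hold almost surely.

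\smallskip
(a) \emph{For each $A\ge1$ there is a non-random $B(A)$ such that, for all large $s$, $|X_{s-}|\le A\psi_0(s)$ implies $|X_s-X_{s-}|\le B(A)\psi_0(s)$.}

By Lemma \ref{gauss} and the L\'evy system formula, the expected number of exceptions after a large time $t_0$ is at most
$$c\int_{t_0}^\infty s^{-d/2}\iint_{\{|y-z|>B\psi_0(s)\}}e^{-a|y|^2/(2s)}J(y,z)\,\d y\,\d z\,\d s.$$
The substitution $t=2s/a$ bounds this by $cI_{\psi_0}(C)$ when $B$ is large.

\smallskip
Let $\Delta_k=(2^{k-1},2^k]$. Call a jump at a time in $\Delta_k$ \emph{long} if its length exceeds $\sqrt{2^k/L(2^k)}$. Fix an integer $N>2/\beta$ and put $m_n=\lceil n^{\beta/3}\rceil$.

\smallskip
(b) \emph{For all large $n$, there are fewer than $N$ long jumps in $\Delta_{n-m_n}\cup\dots\cup\Delta_n$.}

By \eqref{T}, the intensity of long jumps integrates over $\Delta_k$ to at most $ck^{-\beta}\log k$, whatever the path. Over the whole window it integrates to at most $n^{-\beta/2}$ for large $n$. By the strong Markov property, the probability of at least $N$ long jumps is at most $n^{-N\beta/2}$, which is summable.

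\smallskip
(c) \emph{There is a non-random $C_1$ such that $|X_{s'}-X_s|\le C_1\psi_0(s')$ whenever $s$ is large and $(s,s']$ contains no long jump.}

Apply Lemma \ref{exit}(iii) with $t=2^k$ and $u=L(2^k)$. The probabilities of failure are $O(k^{-2})$. Then add the bounds $C_0\psi_0(2^k)$ over the intervals $\Delta_k$ that meet $(s,s']$.

\smallskip
(d) \emph{For all large $s$, $|X_s|\le\sqrt s\log s$.}

This follows from Lemma \ref{exit}(ii) at dyadic times.

\smallskip
Let $t\in\Delta_n$ with $n$ large. By (b), at least $m_n/N-1$ consecutive intervals among $\Delta_{n-m_n},\dots,\Delta_{n-1}$ contain no long jump. Their union $(u,v]$ satisfies $v/u\ge2^{m_n/N-1}\ge\log^2u$. So (c) and (d) give $|X_v|\le A_0\psi_0(v)$ with $A_0=1+C_1$.

Define $A_{i+1}=A_i+C_1+B(A_i+C_1)$. By (a), (c) and induction, $|X_s|\le A_i\psi_0(s)$ at the time $s$ of the $i$th long jump in $(v,t]$. There are fewer than $N$ such jumps, so $|X_t|\le(A_N+C_1)\psi_0(t)$. Hence $\Lambda<\infty$.

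\medskip
(2) Suppose that \eqref{S} fails, and fix $C>\sqrt d$. Let $Y_k$ be the indicator of $\{|X_{2^{k+1}}|>(C-\sqrt d)\psi(2^k)\}$. By Proposition \ref{chainL}, Lemma \ref{BC}(i) applies with $b_k$ the positive part of $S_{\theta_0}(2^k,C\psi(2^k))-2^{1-2^k/24}$. So $Y_k=1$ infinitely often. Since $\psi$ is doubling and $C$ is arbitrary, $\Lambda_\psi=\infty$.

Conversely, suppose that \eqref{S} holds, and that $d=1$ or \eqref{U} holds. By Proposition \ref{chainU} and the Borel--Cantelli lemma,
$$\sup_{s\le2^k/K}|X_s|\le(C+\sqrt d)\psi(2^k)$$
for all large $k$. By the doubling property, $\Lambda_\psi<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{sharp}$]
The last assertion follows from Lemma \ref{exit}(ii) with $t=2^k$ and $r=\delta\psi(2^{k-1})$, for each $\delta>0$, and the Borel--Cantelli lemma. In the constructions we put $J_0(x,y)=|x-y|^{-d-1}\1_{\{0<|x-y|<1\}}$.

\medskip
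(1) For large integers $k$, define the following quantities. We mostly omit their index $k$.
\begin{gather*}
\ell=\log k,\qquad n=\lceil\sqrt\ell\,\rceil,\qquad a=\exp\exp(\ell^{12}),\qquad t_-=a^2\ell^{-2},\qquad t_+=a^2\ell^4,\\
q=k^{-1/n}\le e^{-\sqrt\ell/2},\qquad\gamma=\int_1^\ell s^{-d/2}\,\d s.
\end{gather*}
Then $a_k\ge ka_{k-1}$, and $\ell^{12}\le L(t)\le2\ell^{12}$ for $a\le t\le a^3$. The hypothesis $d\ge2$ enters only through
\begin{equation}\label{d2}
1+\int_1^{\ell^4}s^{-d/2}\,\d s\le c\gamma.
\end{equation}

Let $A_0,\dots,A_n$ be the balls of radius $a$ centered at the points
$$3a,\quad a\ell^4,\quad2a\ell^4,\quad\dots,\quad(n-1)a\ell^4,\quad a\ell^8$$
of the first coordinate axis. We call them the balls of generation $k$. Their mutual distances are at least $a\ell^4/2$. They lie in the annulus $\{2a\le|x|\le2a\ell^8\}$, and these annuli are disjoint for different $k$. For $\eta>0$ set
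$$J_\eta=J_0+\eta\sum_{k\ge k_0}\frac{q}{\gamma a^{d+2}}\sum_{i=0}^{n-1}\big(\1_{A_i\times A_{i+1}}+\1_{A_{i+1}\times A_i}\big).$$
Almost surely, every jump of length at least $1$ goes between consecutive balls of one generation.

Since $q\ell^{8(d+2)}\to0$, for any $\eta_2$ we can choose $k_0$ so that for all $\eta\le\eta_2$ the kernel $J_\eta$ satisfies \eqref{B}, and its constant $M$ exceeds that of $J_0$ by at most $1$. With this choice, the constants in \eqref{diag}, \eqref{near} and Lemmas \ref{exit} and \ref{one} do not depend on $\eta$, $\eta_2$ or $k_0$. In particular, the constants $c_*$ and $c^*$ below depend only on $d$.

\smallskip
\emph{Large $\eta$.} Apply Lemma \ref{one} with $s_1=a^2$, $s_2=a^2\ell$, $\rho=a\ell$, $U=A_i$ and $V=A_{i+1}$. From almost every point of $A_i$, the process jumps to $A_{i+1}$ within time $a^2\ell$ with probability at least $c_*\eta q$.

Choose $m=m(k)$ with $a^2\ell^2\le2^m<2a^2\ell^2$. Let $Y_m$ be the indicator that $X$ visits $A_n$ during $[2\cdot2^m,3\cdot2^m]$, and put $Y_m=0$ for all other $m$. By \eqref{near}, $\Pp^z(X_{2^m}\in A_0)\ge c_D\ell^{-d}$ for $|z|\le D2^{m/2}$. Since $na^2\ell\le2^m$, on $\{|X_{2^m}|\le D2^{m/2}\}$ we get
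$$\Ee^x[Y_m\mid\G_{2^m}]\ge c_D\ell^{-d}(c_*\eta q)^n=\frac{c_D(c_*\eta)^n}{k\,\ell^d}.$$
For $\eta=\eta_2:=e/c_*$ and large $k$, this is at least $c_D/k$. By Lemma \ref{BC}(i), $Y_m=1$ infinitely often. Now $\psi_0(3\cdot2^m)\le4a\ell^7$, while $|y|\ge a\ell^8/2$ on $A_n$. Hence $\Lambda=\infty$ for $J_{\eta_2}$.

\smallskip
\emph{Small $\eta$.} Apply Lemma \ref{exit}(iii) with $u=\ell$ and $t=t_\pm$. Since $e^{-2\ell}=k^{-2}$, almost surely both conclusions hold for all large $k$.

For $t=t_-$ the threshold $\sqrt{t/u}$ is $a\ell^{-3/2}$, which exceeds the length of every jump of an earlier generation. Until the first longer jump, and up to time $t_-$, the process stays within $C_0a\ell^{-1/2}$ of its starting point, hence in $B(0,a)$. No longer jump can start from there. So no jump of generation $k$ or later occurs by time $t_-$. Applied to $k+1$, this shows that no jump of a generation later than $k$ occurs by time $t_+$.

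For $t=t_+$, we conclude that up to time $t_+$ the process moves by at most $C_0a\ell^{5/2}$ before the first jump of generation $k$, and between consecutive such jumps. This is much less than the distance between the balls. So the first of these jumps starts in $A_0$, and each later one starts in the ball where the previous one ended. A jump into $A_n$ by time $t_+$ therefore requires jumps $A_0\to A_1$, \dots, $A_{n-1}\to A_n$, in this order, by time $t_+$.

From any starting point, the probability of a jump $A_i\to A_{i+1}$ within time $t_+$ is at most
$$\frac{c\eta q}{\gamma a^2}\sup_z\int_0^{t_+}\Pp^z(X_s\in A_i)\,\d s\le\frac{c\eta q}{\gamma}\Big(1+\int_1^{\ell^4}s^{-d/2}\,\d s\Big)\le c^*\eta q,$$
by \eqref{diag} and \eqref{d2}. By the strong Markov property, the whole sequence has probability at most $(c^*\eta)^n/k$. Fix $\eta=\eta_1<\eta_2$ with $c^*\eta_1\le1/e$. Since $\sum_kk^{-1}e^{-\sqrt{\log k}}<\infty$, almost surely for all large $k$ there is no jump into $A_n$ by time $t_+$.

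Consider a jump of a large generation $k$ at time $v$. If it ends in $A_i$ with $i<n$, then $|X_v|\le a\ell^5\le\psi_0(t_-)\le\psi_0(v)$. If it ends in $A_n$, then $|X_v|\le2a\ell^8\le2\psi_0(t_+)\le2\psi_0(v)$. The jumps of the finitely many other generations end in a bounded set.

For large $s$, let $v\le s$ be the time of the last jump of length at least $1$, or $v=0$ if there is none. Lemma \ref{exit}(iii), with dyadic $t$ and $u=L(t)$, gives $|X_s-X_v|\le C_0\psi_0(2s)$. Hence $\Lambda<\infty$ for $J_{\eta_1}$.

\smallskip
By Lemma \ref{BC}(ii), $\Lambda$ is non-random for each $\eta$. Among the numbers $\eta_1(1+\varepsilon)^i\wedge\eta_2$, $i\ge0$, there are thus two consecutive ones such that $\Lambda$ is finite for the first and infinite for the second. They give $J$ and $J'$.

\medskip
(2) Let $J(x,y)=r^{-d-2}(\log r)^{-\beta(r)}$ if $r=|x-y|\ge e$ and $2\le(|x|\vee|y|)/(|x|\wedge|y|)\le8$. Let $J=J_0$ elsewhere. In the first case $|x|/2\le r\le9|x|$. So \eqref{M}, \eqref{B} and \eqref{cone} hold, and $I_{\psi_0}(C)<\infty$ for some $C$.

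Let $t=2^k$, $R=\delta\psi_0(t)$ and $U_i=\{4^iR\le|y|\le2\cdot4^iR\}$. By \eqref{far}, we can fix $\delta>0$ so that for every $D$ and all large $k$,
$$\Pp^z(X_t\in U_0)\ge k^{-1/2},\qquad|z|\le D\sqrt t.$$
Fix $n\ge1$. For $i<n$ and $z\in U_i$, apply Lemma \ref{one} with $\rho=\sqrt t$, $s_1=t/(2n)$, $s_2=t/n$, $U=U_i\cap B(z,\sqrt t)$ and $V=U_{i+1}$. Here $|U|\ge ct^{d/2}$. As $\beta(r)\to0$, the probability of jumping to $U_{i+1}$ within time $t/n$ is at least $c_ntR^{-2}k^{-o(1)}=k^{-o(1)}$.

So Lemma \ref{BC}(i) applies, with $b_k=1/k$, to the event that $X$ visits $U_n$ during $[2t,3t]$. This gives $\Lambda\ge4^n\delta/\sqrt3$ for every $n$.

\medskip
(3) We have $\sum_k4^k\psi(4^k)^{-2}=\infty$. Choose $u_k\ge4$ with $u_k\to\infty$, and $\varepsilon_k\in(0,1]$, such that
$$\sum_k\varepsilon_k4^kR_k^{-2}=\infty,\qquad\text{where }R_k=u_k\psi(4^k).$$
Let $U_k=\{2^k\le|x|<2^{k+1}\}$, $V_k=\{R_k\le|x|<2R_k\}$ and
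$$J=J_0+\sum_{k\ge1}\varepsilon_kR_k^{-d-2}\big(\1_{U_k\times V_k}+\1_{V_k\times U_k}\big).$$
The sets $U_k$ are disjoint, and $R_k/2\le|x-y|\le3R_k$ on $U_k\times V_k$. This gives \eqref{B}. The second moment at $x$ is at most $c+c\sum_{k:\,x\in V_k}2^{kd}R_k^{-d}$. In this sum $2^k\le|x|<2R_k$, so \eqref{M} holds.

For any $C$ and all large $k$, the times $t\in[4^k,4^{k+1}]$ contribute at least $c\varepsilon_k4^kR_k^{-2}$ to $I_\psi(C)$. So $\Lambda_\psi=\infty$ by Theorem \ref{main}(1).

For $\psi=\psi_0$ we may take $\varepsilon_k=1/k$ and $u_k=4\sqrt{L(k)}$, since $\sum(k\log k\log\log k)^{-1}=\infty$. Then $\log(e+|x-y|)\le ck$ on $U_k\times V_k$, so \eqref{SWc} holds with $\varepsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{lower}$]
Let $\psi$ be right continuous and $T>0$. Apply Proposition \ref{sym} to the closed balls of center $x$ and radius $\psi(t_i)$, and let $\{t_i\}$ increase to the set of rationals in $[T,\infty)$. By right continuity,
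$$\Pp^x(|X_t-x|\le\psi(t)\text{ for all }t\ge T)\le\Pp(|Z_t|\le\psi(t)\text{ for all }t\ge T).$$
Letting $T\to\infty$, we see that $\psi$ is eventually a bound for $Z$ with at least the probability that it is for $X-x$. This proves the first assertion.

Suppose that $\sigma^2:=\frac2d\int|z|^2\nu(|z|)\,\d z$ is finite. Each projection of $Z_1$ on a unit vector has variance $\sigma^2$. Gnedenko's law, applied to finite nets of directions, gives $\limsup|Z_t|/\psi_0(t)=\sqrt2\,\sigma$ almost surely. Taking $\psi=b\psi_0$ with $b<\sqrt2\,\sigma$ above, we get $\Lambda\ge\sqrt2\,\sigma$ almost surely. Equality holds when $J(x,y)=\nu(|x-y|)$. If $\sigma=\infty$, apply this to $\nu\1_{(0,r)}$ and let $r\to\infty$. Finally, $\int_{\{|z|<1\}}|z|^{2-d-\alpha_1}\,\d z=d|B(0,1)|/(2-\alpha_1)$, which gives the second bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALT} A. Alvino, P.-L. Lions and G. Trombetti, Comparison results for elliptic and parabolic equations via symmetrization: a new approach, \emph{Differential Integral Equations} {\bf4} (1991).

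\bibitem{BKKL} J. Bae, J. Kang, P. Kim and J. Lee, Heat kernel estimates for symmetric jump processes with mixed polynomial growths, \emph{Ann. Probab.} {\bf47} (2019); arXiv:1804.06918.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BM} R. Ba\~nuelos and P. J. M\'endez-Hern\'andez, Symmetrization of L\'evy processes and applications, \emph{J. Funct. Anal.} {\bf258} (2010); arXiv:0907.1598.

\bibitem{BBCK} M. T. Barlow, R. F. Bass, Z.-Q. Chen and M. Kassmann, Non-local Dirichlet forms and symmetric jump processes, \emph{Trans. Amer. Math. Soc.} {\bf361} (2009).

\bibitem{BBK} M. T. Barlow, R. F. Bass and T. Kumagai, Parabolic Harnack inequality and heat kernel estimates for random walks with long range jumps, \emph{Math. Z.} {\bf261} (2009).

\bibitem{BK} R. F. Bass and T. Kumagai, Symmetric Markov chains on $\Z^d$ with unbounded range, \emph{Trans. Amer. Math. Soc.} {\bf360} (2008).

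\bibitem{CKS} E. A. Carlen, S. Kusuoka and D. W. Stroock, Upper bounds for symmetric Markov transition functions, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf23} (1987).

\bibitem{CKK} Z.-Q. Chen, P. Kim and T. Kumagai, Global heat kernel estimates for symmetric jump processes, \emph{Trans. Amer. Math. Soc.} {\bf363} (2011).

\bibitem{CKL} S. Cho, P. Kim and J. Lee, General law of iterated logarithm for Markov processes: limsup law, arXiv:2102.01917.

\bibitem{FPV} V. Ferone, G. Piscitelli and B. Volzone, Symmetrization results for general nonlocal linear elliptic and parabolic problems, arXiv:2311.00632.

\bibitem{Ka} T. Kato, Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups, in \emph{Topics in Functional Analysis}, Academic Press, 1978.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{MU} J. Masamune and T. Uemura, Conservation property of symmetric jump processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf47} (2011).

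\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, revised ed., Cambridge Univ. Press, 2013.

\bibitem{SW} Y. Shiozawa and J. Wang, Upper rate functions of Brownian motion type for symmetric jump processes, arXiv:1707.03942.

\bibitem{SW2} Y. Shiozawa and J. Wang, Martingale nature and laws of the iterated logarithm for Markov processes of pure-jump type, arXiv:1912.04534.

\bibitem{Wa} T. Watanabe, The isoperimetric inequality for isotropic unimodal L\'evy processes, \emph{Z. Wahrsch. Verw. Gebiete} {\bf63} (1983).

\end{thebibliography}
\end{document}
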